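\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\ad{\operatorname{ad}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fw}{{\mathfrak w}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\nt}{\tilde{\mathfrak n}}

\newtheorem{prop}{Proposition}
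\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newenvironment{remark}{\medskip\noindent{\bf Remark.}}{\medskip}

\begin{document}
\title{\bf On the Betti numbers of the congruence subalgebras of an affine Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\fg$ be a complex simple Lie algebra and let $\fb$ be a Borel
subalgebra. The homology of $t^k\fg[t]$ is known for $k=1$, by Garland
and Lepowsky, and for $\fg=\fsl_2$. We determine its order of growth for
every $\fg$ and every $k$: the sum of the first $n$ Betti numbers lies
between two positive multiples of $n^{(k-1)\dim\fg+\dim\fb}$. More
generally, for a congruence subalgebra of codimension $m$ in the
positive part of an affine Lie algebra with $r+1$ simple roots, the
exponent is $m+r$.
We deduce that, for $k\geq2$, the Lie algebra $t^k\fg[t]$ has the same
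Betti numbers as the ideal of currents vanishing at $k$ distinct points
if and only if $\fg=\fsl_2$.
\end{abstract}

\section{Introduction}

To a complex simple Lie algebra $\fg$ and an integer $k\geq1$, one
attaches the {\it principal congruence subalgebra} $t^k\fg[t]$ of the
current algebra $\fg[t]=\CC[t]\otimes\fg$. We are interested in its
homology with trivial coefficients. For any Lie algebra $\fu$, we write
$b_n(\fu)=\dim H_n(\fu)$.

For $k=1$, this homology was computed by Garland and Lepowsky \cite{GL}.
Their method uses that $t\fg[t]$ is the nilradical of a parabolic
subalgebra of a Kac-Moody algebra, and this is no longer true for
$k\geq2$. The parallel problem for the Lie algebra $L_k$ of vector fields
on the line vanishing to order $k+1$ at the origin was solved for all $k$
by Goncharova \cite{Go}, see also \cite{GFF}. In \cite{We}, Weinstein
treats $L_k$ together with its analogue for the loops in $\fsl_2$. His
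result gives
\begin{equation}
  \label{eq:sl2}
  \sum_{n\geq0} b_n(t^k\fsl_2[t])\,u^n=\frac{1+u}{(1-u)^{3k-1}}.
\end{equation}
In higher rank, there are results on ideals of current algebras in low
homological degree, see for instance \cite{BDMN}. But the computation of
$H_*(t^k\fg[t])$ for $k\geq 2$ is an open problem and, to our knowledge,
the order of magnitude of the Betti numbers was not known.

In this note, we solve the asymptotic form of the problem in every type,
twisted or not. We do not obtain the exact Betti numbers.

Some notation is needed. Let $\nt$ be the positive part of an affine
Kac-Moody algebra with $r+1$ simple roots. In the untwisted case,
$\nt=\fn\oplus t\fg[t]$, where $\fn$ is the nilradical of a Borel
subalgebra $\fb$ of $\fg$, and $r$ is the rank of $\fg$. A {\it congruence
subalgebra} is a subalgebra of $\nt$ which contains all the elements
divisible by $t^k$, for some $k$ (see Section~\ref{sec:def}). It need not
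be graded, nor be an ideal. We write $f(n)\asymp g(n)$ if $f(n)/g(n)$
stays between two positive constants for large $n$.

Our main result reads as follows.

\begin{theo}
\label{th:main}
Let $\fu$ be a congruence subalgebra of codimension $m$ in $\nt$. Then
$$
b_n(\fu)+b_{n+1}(\fu)+\cdots+b_{n+m}(\fu)\asymp n^{m+r-1},
\qquad\mbox{and hence}\qquad
\sum_{i\leq n}b_i(\fu)\asymp n^{m+r}.
$$
Moreover, for any $\eta>0$, the estimate $b_n(\fu)\asymp n^{m+r-1}$ holds
for $n$ outside a set of upper density at most $\eta$.
\end{theo}

Thus each unit of codimension raises the degree of growth by exactly one.
For $\fu=t^k\fg[t]$, we have $m=\dim\fn+(k-1)\dim\fg$, so that
\begin{equation}
  \label{eq:principal}
  \sum_{i\leq n}b_i(t^k\fg[t])\asymp n^{(k-1)\dim\fg+\dim\fb}.
\end{equation}

There is a natural candidate for the exact answer. The Lie algebra
$t^k\fg[t]$ is a degeneration of $P\fg[t]$, where $P$ is a polynomial with
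$k$ simple roots, and one may ask whether the Betti numbers stay constant
when the roots collide. They do for the vector fields on the line
\cite{Go,RF}. They also do for the quotient $\fg[t]/P\fg[t]$: this is part
of the strong Macdonald conjecture, proved by Fishel, Grojnowski and
Teleman \cite{FGT}. Theorem~\ref{th:main} settles the question for the
ideals.

\begin{theo}
\label{th:collision}
Let $P\in\CC[t]$ be of degree $k\geq2$, with simple roots. Then
$$
\sum_{i\leq n}b_i(t^k\fg[t])\ \asymp\
n^{(k-1)(\dim\fn-r)}\sum_{i\leq n}b_i(P\fg[t]).
$$
The Lie algebras $t^k\fg[t]$ and $P\fg[t]$ have the same Betti numbers if
and only if $\fg=\fsl_2$.
\end{theo}

Figure~\ref{fig:exp} lists the two degrees of growth in a few types.

\begin{figure}[ht]
  \centering
  \begin{tabular}{|c|c|c|c|c|c|}
    \hline
    &$A_1$&$A_2$&$B_2$&$G_2$&$E_8$\\
    \hline
    $t^k\fg[t]$&$3k-1$&$8k-3$&$10k-4$&$14k-6$&$248k-120$\\
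    \hline
    $P\fg[t]$&$3k-1$&$7k-2$&$8k-2$&$10k-2$&$136k-8$\\
    \hline
  \end{tabular}
  \caption{Degree of growth of $\sum_{i\leq n}b_i$}
  \label{fig:exp}
\end{figure}

The upper bound in Theorem~\ref{th:main} is obtained by going down from
$\nt$ to $\fu$ one dimension at a time. The lower bound rests on two
observations. First, most of the maps in the
Bernstein-Gelfand-Gelfand resolution are given by elements of very high
degree of the enveloping algebra. So they vanish on any module of moderate
Loewy length, and such a module has a large $\nt$-homology
(Section~\ref{sec:affine}). Second, any finite-dimensional nilpotent Lie
algebra has modules of moderate Loewy length whose homology is very small
compared with their dimension (Section~\ref{sec:test}). We apply both
facts to one module over a finite-dimensional quotient of $\nt$. The
homology of the kernel has to account for the difference, see
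Section~\ref{sec:growth}. Theorem~\ref{th:collision} is proved in
Section~\ref{sec:distinct}.

\bigskip
{\bf Relation to other works.}
The exact sequence attached to an ideal of codimension one was used by
Dixmier \cite{Di} to bound the Betti numbers of nilpotent Lie algebras.
Estimating a minimal free complex by pairing it with a test object that
has little cohomology is a familiar idea in commutative algebra, where it
underlies the work of Eisenbud and Schreyer \cite{ES}. Our test modules
replace the complete intersections
$\CC[x_1,\dots,x_M]/(x_1^N,\dots,x_M^N)$, and we build them from Kostant's
theorem \cite{Ko}.

The Betti numbers of $P\fg[t]$, for $P$ with simple roots, follow from a
theorem of Teleman \cite{Te}. We include the deduction for completeness.
In \cite{FL}, Feigin and Loktev study the collision of points for the
coinvariants $H_0(P\fg[t],L)$ of an integrable module $L$, and they
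conjecture that the dimension is preserved. Theorem~\ref{th:collision}
says nothing about $H_0$. It shows that the analogous statement in higher
homological degrees fails for the trivial module, as soon as the rank is at
least two.

\section{The Lie algebra $\nt$ and its Weyl group}
\label{sec:affine}

\subsection{Definitions of $\nt$ and $\fc_k$}
\label{sec:def}

Our reference for affine Lie algebras is \cite[Chapters 6--8]{Ka}.
Let $\sigma$ be a diagram automorphism of $\fg$, possibly trivial, and let
$\zeta$ be a root of unity of the same order. For $j\in\ZZ$, let $\fg_j$ be
the eigenspace of $\sigma$ for the eigenvalue $\zeta^j$. The Lie algebra
$\fg_0$ is simple. Fix a triangular decomposition
$\fg_0=\fn_0^-\oplus\fh_0\oplus\fn_0$ and set $r=\dim\fh_0$. Define
$$
\nt=\fn_0\oplus\bigoplus_{j\geq1}t^j\fg_j,
\qquad\qquad
\fc_k=\bigoplus_{j\geq k}t^j\fg_j\quad(k\geq1).
$$
Then $\nt$ is the positive part of an affine Kac-Moody algebra with $r+1$
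simple roots, and every affine type is obtained in this way. Each $\fc_k$
is an ideal of $\nt$, and $\nt/\fc_k$ is a nonzero finite-dimensional
nilpotent Lie algebra. The congruence subalgebras are the subalgebras of
$\nt$ containing some $\fc_k$.

We grade $\nt$, and its enveloping algebra $U=\bigoplus_{j\geq0}U_j$, by
the height $\hgt$ of the roots. The ideals $\fc_k$ are graded. Let $I$ be
the augmentation ideal of $U$. Since $\nt$ is generated in degree one,
\begin{equation}
  \label{eq:Ipower}
  I^N=\bigoplus_{j\geq N}U_j\qquad\mbox{for all }N\geq0.
\end{equation}

\subsection{The affine Weyl group}

Let $W$ be the Weyl group of the affine algebra, $\ell$ its length
function and $W_n$ the set of elements of length $n$. Let $(\ ,\ )$ be the
standard invariant form and $\delta$ the indivisible positive imaginary
root. Let $\rho$ be a real weight taking the value $1$ on each simple
coroot. The reflection attached to a real root $\beta$ is denoted by
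$s_\beta$.

We use the following facts from \cite[Chapter~6]{Ka}.
There is a finite set $F$ of real roots such that every real root belongs
to $F+\ZZ\delta$. Consider the real weights $\lambda$ such that
$(\lambda,\delta)=(\rho,\delta)$, taken modulo $\RR\delta$. They form an
affine space $E$ of dimension $r$, on which $W$ acts as the affine Weyl
group of an irreducible root system of rank $r$. In particular, $W$
contains the translations $\tau_\gamma$ by the vectors $\gamma$ of a
lattice of rank $r$. The hyperplanes $(\gamma,\alpha)=0$, for
$\alpha\in F$, cut the space of directions of $E$ into Weyl chambers, and
$\ell(\tau_\gamma)$ is a linear function of $\gamma$ on each of them.

Finally, Bott's formula \cite{Bo} expresses $\sum_n|W_n|u^n$ as the
quotient of a polynomial by $\prod_{i=1}^r(1-u^{m_i})$, where the $m_i$
are the exponents of the finite Weyl group. Hence
\begin{equation}
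  \label{eq:Bott}
  |W_n|=O(n^{r-1}).
\end{equation}

\begin{lemma}
\label{lem:regular}
There exists $\epsilon>0$ such that, for any large enough $n$, at least
$\epsilon n^{r-1}$ elements $w$ of $W_n$ satisfy
\begin{equation}
  \label{eq:regular}
  |\hgt(w\rho-s_\beta w\rho)|\geq\epsilon n
  \qquad\mbox{for every real root }\beta.
\end{equation}
\end{lemma}

\begin{proof}
Choose linearly independent lattice vectors $\gamma_1,\dots,\gamma_r$ in
one open Weyl chamber. Replacing them by positive multiples, we may assume
that all the $\tau_{\gamma_i}$ have the same length $L$. For a given
$\alpha\in F$, the numbers $(\gamma_i,\alpha)$ are nonzero and have the
same sign. Let $c>0$ be the minimum of all the $|(\gamma_i,\alpha)|$.

Write $n=aL+b$ with $0\leq b<L$. There are $\binom{a+r-1}{r-1}$ vectors
$\gamma=\sum a_i\gamma_i$ with $a_i\in\NN$ and $\sum a_i=a$. Each of them
satisfies $\ell(\tau_\gamma)=aL$ and $|(\gamma,\alpha)|\geq ca$ for
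$\alpha\in F$. In an infinite Coxeter group of finite rank, any element
can be lengthened by a simple reflection on the right. So there is
$v\in W_b$ such that $w=\tau_\gamma v$ has length $n$. The element $v$
ranges over a finite set which does not depend on $n$, and
$w\rho=v\rho+\gamma$ in $E$. Hence there is $c'>0$ such that, for large
$n$, we obtain at least $c'n^{r-1}$ distinct elements $w\in W_n$ with
\begin{equation}
  \label{eq:deep}
  |(w\rho,\alpha)|\geq c'n\qquad\mbox{for all }\alpha\in F.
\end{equation}

Take such a $w$ and a real root $\beta=\alpha+j\delta$, with
$\alpha\in F$. The numbers $p=|\langle w\rho,\beta^\vee\rangle|$ and
$h=|\hgt\beta|$ are positive integers, and the left-hand side of
\eqref{eq:regular} is $ph$. Since $F$ is finite, there is a constant $C$
with $|j|\leq Ch$ and $|(w\rho,\beta)|\leq Cp$. As $W$ fixes $\delta$, we
get
$$
|(w\rho,\alpha)|=|(w\rho,\beta)-j(\rho,\delta)|
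\leq C\big(1+(\rho,\delta)\big)\,ph.
$$
Together with \eqref{eq:deep}, this proves the lemma.
\end{proof}

\subsection{The Bernstein-Gelfand-Gelfand resolution}

The trivial module over a symmetrizable Kac-Moody algebra has a resolution
whose $n$-th term is the direct sum of the Verma modules
$M(w\rho-\rho)$, for $w\in W_n$. The component of the differential from
$M(w\rho-\rho)$ to $M(w'\rho-\rho)$ vanishes unless $w'=s_\beta w$ for
some real root $\beta$. See \cite{RW} or \cite[\S9.2]{Ku}.

Apply the Chevalley involution and restrict to $\nt$. We obtain a free
resolution of the $U$-module $\CC$ of the form
\begin{equation}
  \label{eq:BGG}
  R_n=\bigoplus_{w\in W_n}Ue_w,\qquad\qquad
  \partial e_w=\sum_{w'=s_\beta w\,\in\, W_{n-1}}u_{w,w'}\,e_{w'},
\end{equation}
where $u_{w,w'}\in U$ is homogeneous of degree $|\hgt(w\rho-w'\rho)|>0$.
This contains the formula of Garland and Lepowsky
\begin{equation}
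  \label{eq:GL}
  b_n(\nt)=|W_n|.
\end{equation}

\begin{lemma}
\label{lem:large}
Let $\epsilon$ be as in Lemma~\ref{lem:regular}. For any large enough $n$,
the following holds. If $Q$ is a finite-dimensional $\nt$-module and
$I^NQ=0$ for some $N\leq\epsilon n$, then
$$
\dim H_n(\nt,Q)\geq\epsilon n^{r-1}\dim Q.
$$
\end{lemma}

\begin{proof}
Make $Q$ a right $U$-module by means of the antipode, which preserves
$I^N$. Then $H_*(\nt,Q)$ is the homology of the complex
$Q\otimes_UR_*=\bigoplus_wQ\otimes e_w$. Assume that $w\in W_n$ satisfies
\eqref{eq:regular}. By \eqref{eq:Ipower}, all the elements $u_{w,w'}$ and
$u_{w'',w}$ occurring in \eqref{eq:BGG} belong to $I^N$. So every component
of the differential leaving or entering $Q\otimes e_w$ is zero. In other
words, $Q\otimes e_w$ is a direct summand of the complex, with zero
differential. By Lemma~\ref{lem:regular}, there are at least
$\epsilon n^{r-1}$ such summands in degree $n$.
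\end{proof}

\section{Some nilpotent actions in homology}
\label{sec:nilp}

\subsection{Ideals of codimension one}

\begin{lemma}
\label{lem:codim1}
Let $\fw$ be an ideal of codimension one in a Lie algebra $\fv$. Let
$x\in\fv\setminus\fw$ and let $Q$ be a $\fv$-module. If $x^N$ acts as zero
on $H_n(\fw,Q)$, then
$$
\dim H_n(\fw,Q)\leq
N\min\big(\dim H_n(\fv,Q),\ \dim H_{n+1}(\fv,Q)\big).
$$
\end{lemma}

\begin{proof}
Let $x_n$ be the endomorphism of $H_n(\fw,Q)$ induced by $x$. The
Hochschild-Serre spectral sequence \cite{HS} reduces to the exact sequences
$$
0\longrightarrow\Coker x_n\longrightarrow H_n(\fv,Q)
\longrightarrow\Ker x_{n-1}\longrightarrow0.
$$
Filter $H_n(\fw,Q)$ by the images of the powers of $x_n$. There are at
most $N$ steps, and each is a quotient of $\Coker x_n$. Filtering by the
kernels of these powers, we get at most $N$ steps, each of which embeds in
$\Ker x_n$. The two inequalities follow.
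\end{proof}

In a finite-dimensional nilpotent Lie algebra, a proper subalgebra is
strictly contained in its normalizer. So any subalgebra is joined to the
whole algebra by a chain in which each term is an ideal of codimension one
in the next. We will apply Lemma~\ref{lem:codim1} along such chains.

\subsection{The action of $\nt$ on the homology of $\fc_k$}

Fix $k\geq1$ and set $M=\dim\nt/\fc_k$.

\begin{lemma}
\label{lem:loewy}
There exists an integer $A$ such that $I^{A(n+1)}H_n(\fc_k)=0$ for all
$n\geq0$.
\end{lemma}

\begin{proof}
Each $\fg_j$ is a simple $\fg_0$-module with nonzero highest weight
\cite[Proposition~8.3]{Ka}. A highest weight vector is $\ad$-nilpotent in
$\fg$, and its orbit under the connected group with Lie algebra $\fg_0$
spans $\fg_j$. The elements of $\fn_0$ are $\ad$-nilpotent too. Therefore a
complement of $\fc_k$ in $\nt$ has a basis $x_1,\dots,x_M$ consisting of
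elements $t^jy$ with $y$ nilpotent in $\fg$. With $d=\dim\fg$, we have
$(\ad x_i)^d=0$. Hence $x_i^{nd+1}$ acts as zero on $\bigwedge^n\fc_k$.

Let $J\subset U$ be the annihilator of $H_n(\fc_k)$. It is a two-sided
ideal, which contains $\fc_k$ and the $x_i^{nd+1}$. By the
Poincaré-Birkhoff-Witt theorem, $U/J$ is spanned by the monomials
$x_1^{a_1}\cdots x_M^{a_M}$ with $a_i\leq nd$. Choose $h$ such that the
homogeneous components of all the $x_i$ have degree at most $h$. Then
$U=J+\bigoplus_{j\leq Mndh}U_j$. But $H_n(\fc_k)$ is a graded module, so
that $J$ is a graded ideal. Thus $U_j\subset J$ for $j>Mndh$, and
$A=Mdh$ works.
\end{proof}

\begin{prop}
\label{prop:compare}
Let $\fw\subset\fv$ be two congruence subalgebras and let
$p=\dim\fv/\fw$. There exists a constant $C$ such that
$$
b_n(\fw)\leq C(n+1)^p\,b_{n+i}(\fv)
\qquad\mbox{for all }n\geq0\mbox{ and }0\leq i\leq p.
$$
\end{prop}

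\begin{proof}
Choose $k$ such that $\fc_k\subset\fw$. Since $\fv/\fc_k$ is nilpotent, an
induction on $p$ reduces the statement to the case where $\fw$ is an ideal
of codimension one in $\fv$.

Let $x\in\fv\setminus\fw$. It induces a derivation of $\fw$ preserving
$\fc_k$. So it acts on the Hochschild-Serre spectral sequence
$$
E^2_{i,j}=H_i\big(\fw/\fc_k,H_j(\fc_k)\big)\ \Longrightarrow\
H_{i+j}(\fw).
$$
In particular, $H_n(\fw)$ has an $x$-stable filtration with at most $M+1$
steps, which are subquotients of the spaces
$\bigwedge^i(\fw/\fc_k)\otimes H_{n-i}(\fc_k)$. On the first factor, $x$ is
nilpotent of order at most $2^M$. On the second one, it is nilpotent of
order at most $A(n+1)$, by Lemma~\ref{lem:loewy}. Hence $x^N$ kills
$H_n(\fw)$ for $N=(M+1)\big(2^M+A(n+1)\big)$. We conclude by
Lemma~\ref{lem:codim1}.
\end{proof}

Taking $\fv=\nt$, and using \eqref{eq:Bott} and \eqref{eq:GL}, we obtain
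the upper bound.

\begin{coro}
\label{cor:upper}
If $\fu$ is a congruence subalgebra of codimension $m$, then the
$b_n(\fu)$ are finite and $b_n(\fu)=O(n^{m+r-1})$.
\end{coro}

\subsection{Large modules with small homology}
\label{sec:test}

We write $\dim H_*$ for the sum of the dimensions of all the homology
spaces.

\begin{prop}
\label{prop:test}
Let $\fa$ be a nilpotent Lie algebra of finite dimension $M\geq1$. There
exist an integer $B\geq1$, a constant $C$ and nonzero finite-dimensional
$\fa$-modules $Q_N$, for $N\geq1$, such that
\begin{enumerate}
\item any product of $BN$ elements of $\fa$ acts as zero on $Q_N$;
\item $\dim H_*(\fa,Q_N)\leq CN^{-M}\dim Q_N$.
\end{enumerate}
\end{prop}

\begin{proof}
By Birkhoff's theorem \cite{Bi}, $\fa$ embeds in the Lie algebra $\ft$ of
strictly upper triangular matrices of some size $s\geq2$. Set
$D=\dim\ft$, and let $\rho_s$ be the half sum of the positive roots of
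$\fsl_s$. Let $Q_N$ be the simple $\fsl_s$-module with highest weight
$(N-1)\rho_s$. The Weyl dimension formula and Kostant's theorem \cite{Ko}
give
\begin{equation}
  \label{eq:Kostant}
  \dim Q_N=N^D\qquad\mbox{and}\qquad\dim H_*(\ft,Q_N)=s!\,.
\end{equation}
Let $B$ be the height of $2\rho_s$. The highest and the lowest weight of
$Q_N$ differ by a weight of height $(N-1)B$. So any product of $BN$
elements of $\ft$ kills $Q_N$, which proves the first assertion.

Now choose a chain $\ft=\ft_0\supset\ft_1\supset\cdots\supset\ft_{D-M}=\fa$
in which $\ft_{i+1}$ is an ideal of codimension one in $\ft_i$. Any
$x\in\ft_i$ acts on $\bigwedge\ft_{i+1}\otimes Q_N$ as a nilpotent operator
of order at most $2^D+BN$. By Lemma~\ref{lem:codim1},
$$
\dim H_*(\ft_{i+1},Q_N)\leq(2^D+B)\,N\,\dim H_*(\ft_i,Q_N).
$$
Hence $\dim H_*(\fa,Q_N)\leq s!\,(2^D+B)^{D-M}N^{D-M}$. In view of
\eqref{eq:Kostant}, this is the second assertion.
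\end{proof}

\section{Growth of the Betti numbers}
\label{sec:growth}

We now prove Theorem~\ref{th:main}. The remaining ingredient is a lower
bound for the ideals $\fc_k$.

\begin{lemma}
\label{lem:lower}
Let $k\geq1$ and $M=\dim\nt/\fc_k$. There exists $c>0$ such that, for any
large enough $n$,
$$
\max_{n-M\leq q\leq n}b_q(\fc_k)\geq c\,n^{M+r-1}.
$$
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:test} to $\fa=\nt/\fc_k$. Let $\epsilon$ be as
in Lemma~\ref{lem:regular}. Set $N=\lfloor\epsilon n/B\rfloor$, which is
positive for large $n$. View $Q=Q_N$ as an $\nt$-module on which $\fc_k$
acts trivially. Then $I^{BN}Q=0$ and $BN\leq\epsilon n$. So
Lemma~\ref{lem:large} gives
\begin{equation}
  \label{eq:below}
  \dim H_n(\nt,Q)\geq\epsilon n^{r-1}\dim Q.
\end{equation}

Consider now the Hochschild-Serre spectral sequence
$$
E^2_{p,q}=H_p\big(\fa,H_q(\fc_k)\otimes Q\big)\ \Longrightarrow\
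H_{p+q}(\nt,Q).
$$
By Lemma~\ref{lem:loewy} and Corollary~\ref{cor:upper}, the $\fa$-module
$H_q(\fc_k)$ has a finite composition series with trivial factors. Hence
$\dim E^2_{p,q}\leq b_q(\fc_k)\dim H_p(\fa,Q)$. Only the indices
$0\leq p\leq M$ contribute, and Proposition~\ref{prop:test} yields
\begin{equation}
  \label{eq:above}
  \dim H_n(\nt,Q)\leq CN^{-M}\dim Q\,\max_{n-M\leq q\leq n}b_q(\fc_k).
\end{equation}
Comparing \eqref{eq:below} with \eqref{eq:above}, we see that the maximum
is at least $\epsilon C^{-1}N^Mn^{r-1}$. Since $N\asymp n$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
All the upper bounds follow from Corollary~\ref{cor:upper}.

Choose $k$ such that $\fc_k\subset\fu$, and let $M$ and $c$ be as in
Lemma~\ref{lem:lower}. Say that an integer $q\geq1$ is {\it good} if
$b_q(\fc_k)\geq c\,q^{M+r-1}$. By Lemma~\ref{lem:lower}, any $M+1$
consecutive large integers include a good one. Apply
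Proposition~\ref{prop:compare} to $\fc_k\subset\fu$, for which $p=M-m$. We
get $c'>0$ such that, for any good $q$,
\begin{equation}
  \label{eq:spread}
  b_i(\fu)\geq c'\,i^{m+r-1}\qquad\mbox{for all }i\in[q,\,q+M-m].
\end{equation}

Let $n$ be large and pick a good $q$ in $[n+m-M,\,n+m]$. Then the interval
$[q,\,q+M-m]$ meets $[n,\,n+m]$. Hence
$b_n(\fu)+\cdots+b_{n+m}(\fu)\geq c'n^{m+r-1}$. Summing over $n$ gives the
lower bound for $\sum_{i\leq n}b_i(\fu)$.

Finally, let $q<q'$ be two consecutive large good integers, so that
$q'-q\leq M+1$. The inequality in \eqref{eq:spread} holds for at least
$\min(q'-q,\,M-m+1)$ of the $q'-q$ integers $i$ with $q\leq i<q'$. So it
fails on a set of upper density at most $m/(M+1)$. This is less than
$\eta$ if $k$ has been chosen large enough.
\end{proof}

\begin{remark}
The constant $c'$ depends on $k$, hence on $\eta$. We do not know whether
the estimate $b_n(\fu)\asymp n^{m+r-1}$ always holds with no exceptional
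set.
\end{remark}

\section{Comparison with distinct points}
\label{sec:distinct}

In this section, $\sigma$ is trivial and $m_1,\dots,m_r$ are the exponents
of $\fg$. Fix a polynomial $P$ of degree $k\geq1$ with simple roots
$a_1,\dots,a_k$. Set $f(u)=\sum_nb_n(t\fg[t])u^n$.

\begin{prop}
\label{prop:distinct}
We have
$$
\sum_{n\geq0}b_n(P\fg[t])\,u^n=
\frac{f(u)^k}{\prod_{i=1}^r(1-u^{2m_i})^{k-1}}.
$$
\end{prop}

Let us first deduce Theorem~\ref{th:collision}. Say that a power series
with nonnegative coefficients has {\it degree of growth} $e$ if the sum of
its first $n$ coefficients is $\asymp n^e$. The $n$-th partial sum of a
product of two such series lies between the product of the
$\lfloor n/2\rfloor$-th partial sums and the product of the $n$-th ones. So
degrees of growth add under multiplication. By \eqref{eq:principal}, the
degree of growth of $f$ is $\dim\fb$. Hence that of the series in
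Proposition~\ref{prop:distinct} is $k\dim\fb+(k-1)r$. Subtracting it from
the exponent in \eqref{eq:principal}, we find
$$
(k-1)(\dim\fg-\dim\fb-r)=(k-1)(\dim\fn-r).
$$
This proves the first assertion of Theorem~\ref{th:collision}. If
$k\geq2$ and $\fg\neq\fsl_2$, this number is positive, so that the Betti
numbers differ. If $\fg=\fsl_2$, then $m_1=1$ and
$f(u)=(1+u)/(1-u)^2$. Proposition~\ref{prop:distinct} then gives the
right-hand side of \eqref{eq:sl2}, and Theorem~\ref{th:collision} is
proved.

\bigskip
The proof of Proposition~\ref{prop:distinct} relies on the main theorem of
\cite{Te}, in the case of the trivial integrable module. We recall its
statement. Let $W'$ be the set of $w\in W$ such that $w\rho-\rho$
restricts to a dominant weight of $\fg$, and let $V_w$ be the
corresponding simple $\fg$-module. These modules are pairwise
non-isomorphic. Let $V_1,\dots,V_k$ be finite-dimensional simple
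$\fg$-modules, and let $\fg[t]$ act on $V=V_1\otimes\cdots\otimes V_k$ by
evaluation at $a_1,\dots,a_k$. Then $H^*(\fg[t],\fg;V)$ vanishes unless
$V_i\cong V_{w_i}$ with $w_i\in W'$, for every $i$. In that case, it is
one-dimensional and concentrated in degree $\sum_i\ell(w_i)$.

\begin{proof}[Proof of Proposition~\ref{prop:distinct}]
Set $\fj=P\fg[t]$ and $\fs=\fg[t]/\fj\cong\fg^k$. As in the proof of
Lemma~\ref{lem:loewy}, $\fs$ has a basis whose elements act nilpotently on
$H^q(\fj)$. So the enveloping algebra of $\fs$ acts on $H^q(\fj)$ through a
finite-dimensional quotient. Hence $H^q(\fj)$ is a direct sum of
finite-dimensional simple $\fs$-modules. We compute the multiplicity of
$V^*$, for $V$ as above.

The algebra $H^*(\fs,\fg)$ is the cohomology of $K^k/K\cong K^{k-1}$, where
$K$ is a compact connected group with complexified Lie algebra $\fg$. It
is an exterior algebra with $k-1$ generators of degree $2m_i+1$ for each
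$i$. Represent these generators by cocycles $z_j\in C^*(\fs,\fg)$. Let $Y$
be the polynomial algebra on variables $y_j$ of degree $\deg z_j-1$. For a
differential graded $C^*(\fs,\fg)$-module $X$ in nonnegative degrees, endow
$X\otimes Y$ with the differential
$$
d\otimes1+\sum_jz_j\otimes\frac{\partial}{\partial y_j}.
$$
The filtration by the polynomial degree in the $y_j$ is finite in each
total degree. It gives a spectral sequence
\begin{equation}
  \label{eq:ssY}
  H^*(X)\otimes Y\ \Longrightarrow\ H^*(X\otimes Y).
\end{equation}

First take $X=C^*(\fs,\fg;S)$, where $S$ is a finite-dimensional simple
$\fs$-module. If $S$ is nontrivial, then $H^*(X)=0$, because the Casimir
element acts on $S$ by a nonzero scalar. If $S$ is trivial, the first page
of \eqref{eq:ssY} is the de Rham complex of $Y$, whose cohomology is
$\CC$. In both cases,
\begin{equation}
  \label{eq:invariants}
  H^*\big(C^*(\fs,\fg;S)\otimes Y\big)=S^{\fs},\qquad
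  \mbox{placed in degree }0.
\end{equation}
This extends to direct sums of such modules.

Now take $X=C^*(\fg[t],\fg;V)$. Let $F^pX$ be the Hochschild-Serre
filtration attached to the ideal $\fj$, and filter $X\otimes Y$ by the
subspaces $\sum_lF^{p-l}X\otimes Y^l$, where $Y^l$ is the part of
cohomological degree $l$. Each operator $z_j\otimes\partial/\partial y_j$
raises this filtration by one. So the $q$-th row of the first page is the
complex $C^*(\fs,\fg;H^q(\fj)\otimes V)\otimes Y$. By
\eqref{eq:invariants}, the second page is concentrated in one column, and
$$
H^q(X\otimes Y)\cong\big(H^q(\fj)\otimes V\big)^{\fs}.
$$
On the other hand, $H^*(X)$ lives in at most one degree by Teleman's
theorem, and $Y$ lives in even degrees. So \eqref{eq:ssY} degenerates.
Therefore $V^*$ occurs in $H^*(\fj)$ only if
$V=V_{w_1}\otimes\cdots\otimes V_{w_k}$ with $w_i\in W'$. Its graded
multiplicity is then
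$$
u^{\ell(w_1)+\cdots+\ell(w_k)}\prod_{i=1}^r(1-u^{2m_i})^{-(k-1)}.
$$
For $k=1$, this says that $f(u)=\sum_{w\in W'}\dim V_w\,u^{\ell(w)}$. For
general $k$, the formula follows by multiplying by $\dim V$ and summing
over $w_1,\dots,w_k$.
\end{proof}

\begin{remark}
The jump can occur in small degree. Take $\fg=\fsl_3$ and $k=2$. Here
$f(u)=1+8u+20u^2+70u^3+\cdots$, and Proposition~\ref{prop:distinct} gives
$b_3(P\fg[t])=476$. The Euler characteristic of $t^2\fg[t]$, graded by the
degree in $t$, is
$$
\prod_{j\geq2}(1-q^j)^8=
1-8q^2-8q^3+20q^4+56q^5+28q^6-104q^7-230q^8-160q^9+\cdots.
$$
The space $H_1$ lives in degrees $2$ and $3$, and the chains of length at
least $5$ have degree at least $10$. So $H_3$ is the only odd homology in
degrees $7$, $8$ and $9$. It follows that
$b_3(t^2\fg[t])\geq104+230+160=494$.
\end{remark}

\end{document}
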